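# Weighted Configuration Model with Arbitrary Strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** When strengths in the configuration model follow a power law with exponent below two, merging multiple connections gives a nonlinear strength–degree relation, a degree exponent equal to two, and about $N\ln N$ edges. We determine what survives when the power law is dropped. For every strength sequence, we find the expected degree of every vertex to within one unit. For independent strengths with any distribution, we characterize sparsity and prove that a degree exponent below two cannot be sustained. We also give a sharp test for the growth of the mean degree: a nondecreasing rate $\kappa_N\ge(\ln N)^3$ can be attained at all large sizes if and only if $\sum_N \ln\kappa_N/(N\ln^2N)$ converges.

## 1. Introduction

Networks of very different origin share a few large scale features. Their vertices are highly heterogeneous, their degree distributions are broad, and yet their number of edges is usually not much larger than their number of vertices. Random models help to tell which of these features need a special mechanism and which follow from simple constraints.

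Many networks also carry weights, such as the traffic between two airports or the number of papers shared by two authors [1]. If $\omega_{ij}$ counts the elementary connections between vertices $i$ and $j$, the degree and the strength of $i$ are

$$k_i=\sum_{j\ne i}A_{ij},\qquad s_i=\sum_j\omega_{ij}, \tag{1}$$

where $A_{ij}=1$ if $\omega_{ij}>0$ and $A_{ij}=0$ otherwise. We write $\langle k\rangle=N^{-1}\sum_ik_i$ for the mean degree of a network with $N$ vertices, and $P_c(k)$ for the fraction of its vertices with degree at least $k$.

Serrano and Boguñá [2] showed that random pairing is enough to make degree and strength scale differently. For strengths distributed as $P(s)\sim s^{-(1+\tau)}$ with $0<\tau<1$, their continuum calculation gives

$$\bar k(s)\sim\frac{s^\tau}{\tau^\tau(1-\tau)^{1-\tau}},\qquad P_c(k)\sim k^{-1},\qquad \langle k\rangle\sim\ln N, \tag{2}$$

where $\bar k(s)$ is the average degree at strength $s$. The degree exponent is therefore $\gamma=2$ for every $\tau$. This leaves open whether another strength distribution could produce $\gamma<2$, or a mean degree growing as a power of $N$.

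In this paper we treat all strength distributions, with no assumption on moments or on the regularity of the tail. We shall prove four results.

- An explicit strength–degree relation holds for every strength sequence and every vertex, with error at most one (Theorem 1).
- The network is sparse exactly when the product of two strengths has a tail comparable, in an averaged sense, to that of one strength (Theorem 2).
- A sharp test decides which growth rates of $\langle k\rangle$ can be sustained (Theorem 3). In particular, every distribution has $\mathbb E\langle k\rangle\le N^{1/\ln\ln N}$ for infinitely many $N$. For each $a>1$, some distribution has $\langle k\rangle\ge N^{1/(\ln\ln N)^a}$ with probability tending to one.
- No distribution sustains a degree exponent $\gamma<2$ (Theorem 4).

## 2. The configuration model

The configuration model [3,4] builds a network on $N\ge3$ vertices in two steps.

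- Vertex $i$ receives $s_i\ge1$ stubs. If their sum is odd, we add one auxiliary stub that belongs to no vertex. The total number of stubs is denoted by $L$.
- The $L$ stubs are paired uniformly at random. The weight $\omega_{ij}$ counts the stubs of $i$ paired with stubs of $j$.

A pair containing the auxiliary stub is discarded. Loops do not contribute to degrees, so the matrix $A_{ij}$ defines what is often called the erased configuration model. Apart from Section 3.1, strengths are independent copies of a positive integer random variable $s$ whose distribution does not depend on $N$.

When $s$ has finite mean, degree and strength have the same limiting distribution [5]. For power laws with infinite mean, a typical vertex is attached only to the largest hubs [6]. Bhamidi, van der Hofstad and Hooghiemstra [7] described its neighbors as a sample from a Poisson–Dirichlet distribution; see also [8, Chap. 7]. The exponent $\gamma=2$ has been proved in related models, by Janson [9] for edge-exchangeable graphs and by Avena et al. [10] and Andreis et al. [11] for independent edges with Pareto weights. The last two works also obtain a logarithmic mean degree. All these results on $\gamma=2$ assume a power law.

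For arbitrary strengths, the closest result is that of Sagarra et al. [12]. They obtain the expected degree $\sum_j(1-e^{-s_is_j/L})$ in an ensemble of independent Poisson weights, where strengths are fixed only on average. Its accuracy for the pairing model is assessed there by simulation.

A different obstruction at $\gamma=2$ was found by Del Genio, Gross and Bassler [13], who showed that typical power-law degree sequences with $\gamma<2$ are not graphical. That argument does not apply here, because our degrees come from a simple graph by construction.

## 3. The configuration model beyond power laws

### 3.1 Strength and degree

Fix any strengths $s_1,\dots,s_N$ and a vertex $i$. We shall compare $k_i$ with

$$\Phi_i=\sum_{j\ne i}\left[1-\Big(1-\frac{s_i}{L-1}\Big)^{s_j}\right]. \tag{3}$$

There are $R=L-s_i\ge2$ stubs that do not belong to $i$. Draw them in uniformly random order, and let $f(n)$ be the expected number of distinct vertices met in the first $n$ draws.

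Let $m$ be the number of these $R$ stubs that are paired with $i$. Given $m$, they form a uniform subset of size $m$, so $\mathbb E[k_i\mid m]=f(m)$. If we instead select each of the $R$ stubs independently with probability $s_i/(L-1)$, the number $B$ selected is binomial, and $\Phi_i=\mathbb Ef(B)$.

Both $m$ and $B$ have mean $\mu=s_iR/(L-1)$, and $\operatorname{Var}B\le\mu$. Moreover,

$$\mathbb E\,m(m-1)=\frac{s_i(s_i-1)R(R-1)}{(L-1)(L-3)},\qquad\text{so}\qquad \frac{\operatorname{Var}m}{\mu}=\frac{2(s_i-1)(R-1)}{(L-1)(L-3)}\le\frac23. \tag{4}$$

The last step uses $(s_i-1)(R-1)\le(L-2)^2/4$ and $L\ge4$.

Next we bound the curvature of $f$. By exchangeability,

$$d_n=2f(n+1)-f(n)-f(n+2)$$

is the probability that draws $n+1$ and $n+2$ belong to the same vertex and that this vertex was not met earlier. Hence $\binom{n+2}{2}d_n$ is the expected number of vertices met exactly twice in $n+2$ draws. This number is at most $(n+2)/2$, so

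$$0\le d_n\le\frac1{n+1}. \tag{5}$$

The second difference of $n\ln n$ is $\int_{-1}^1(1-|t|)(n+1+t)^{-1}dt$, which is at least $1/(n+1)$ by Jensen's inequality. Thus $f(n)$ is concave and $f(n)+n\ln n$ is convex on $\{0,\dots,R\}$.

Extend $f$ by linear interpolation, and let $Y$ be either $m$ or $B$. Apply Jensen's inequality to both functions, noting that the linear interpolation of $n\ln n$ lies above $y\ln y$. This gives

$$0\le f(\mu)-\mathbb Ef(Y)\le\mathbb E\Big[Y\ln\frac Y\mu\Big]\le\mathbb E\Big[Y\Big(\frac Y\mu-1\Big)\Big]=\frac{\operatorname{Var}Y}{\mu}\le1. \tag{6}$$

Therefore $\mathbb Ek_i$ and $\Phi_i$ both lie in $[f(\mu)-1,f(\mu)]$.

It remains to control fluctuations. Given $m$, the probability of missing a specified set of $a$ stubs is $\prod_{r=0}^{m-1}(1-a/(R-r))_+$. Since $(1-x-y)_+\le(1-x)_+(1-y)_+$ for $x,y\ge0$, the indicators $A_{ij}$ with different $j$ have nonpositive conditional covariances. Hence $\operatorname{Var}(k_i\mid m)\le f(m)$.

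The function $f$ is concave and nondecreasing, with $f(0)=0$ and $f(\mu)\le\mu$. It follows that $|f(m)-f(\mu)|\le|m-\mu|f(\mu)/\mu$, and Eq. (4) gives $\operatorname{Var}f(m)\le f(\mu)$. Adding the two contributions, $\operatorname{Var}k_i\le2f(\mu)$. We have proved the following.

**Theorem 1.** *For every $N\ge3$, every strength sequence and every vertex $i$,*

$$|\mathbb Ek_i-\Phi_i|\le1,\qquad \operatorname{Var}k_i\le2(\Phi_i+1). \tag{7}$$

In particular, $k_i/\Phi_i\to1$ in probability whenever $\Phi_i\to\infty$. This includes hubs that hold a finite fraction of all stubs.

### 3.2 The number of edges

We now take the strengths to be random. With $s'$ an independent copy of $s$, define for $x>0$

$$q(x)=\mathbb E\min(1,s/x),\qquad q_2(x)=\mathbb E\min(1,ss'/x)=\mathbb E\,q(x/s). \tag{8}$$

The function $q$ is continuous and nonincreasing. It equals one on $(0,1]$ and tends to zero at infinity. Also, $xq(x)$ is nondecreasing and $\mathbb P(s\ge x)\le q(x)$.

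Let $T_n$ be a sum of $n$ independent strengths. Then

$$\mathbb P(T_n\ge x)\le nq(x),\qquad \mathbb P(T_n\le x)\le e\,\mathbb Ee^{-T_n/x}\le e^{1-nq(x)/2}. \tag{9}$$

The first bound uses the subadditivity of $\min(1,u)$. The second uses $1-e^{-u}\ge\frac12\min(1,u)$.

Given the strengths, $\mathbb E\omega_{ij}=s_is_j/(L-1)$ for $i\ne j$, and $L-1$ is at least the sum of the other $N-2$ strengths. Fix any $x>0$ and put $v=(N-1)q_2(x)$. Using $A_{ij}\le\min(1,\omega_{ij})$ and Eq. (9), we obtain

$$\mathbb E\langle k\rangle\le(N-1)\,\mathbb E\,q_2(T_{N-2})\le v+Ne^{1-(N-2)q(x)/2}. \tag{10}$$

For a lower bound, consider

$$U=\frac1N\sum_{i\ne j}\min(1,s_is_j/x),$$

which has mean $v$. Each of its $N(N-1)$ terms shares an index with at most $4N$ terms, and each covariance is at most $q_2(x)$. Hence $\operatorname{Var}U\le4v$.

Outside an event of probability $Nq(x)+16/v$, we therefore have $\sum_is_i<x$ and $U>v/2$. In that case $L-1<x$, and Eq. (3) gives

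$$\bar\Phi=\frac1N\sum_i\Phi_i\ge\frac U2>\frac v4.$$

By Theorem 1, given the strengths, $\langle k\rangle$ has mean at least $\bar\Phi-1$ and variance at most $2(\bar\Phi+1)$. If $v\ge16$, then $\bar\Phi\ge4$, and Chebyshev's inequality bounds the conditional probability of $\langle k\rangle\le\bar\Phi/2$ by $40/\bar\Phi\le160/v$. Altogether,

$$\mathbb P\big(\langle k\rangle\le v/8\big)\le Nq(x)+\frac{176}{v}. \tag{11}$$

For $v<16$ this inequality is trivial.

These two bounds decide sparsity. Suppose first that $q_2\le Cq$. Applying Eq. (9) at the largest solution of $q(x)=t$ gives $\mathbb P(q(T_n)\ge t)\le e^{1-nt/2}$, and so $\mathbb Eq(T_n)\le2e/n$. Equation (10) then yields $\mathbb E\langle k\rangle\le4eC$.

Suppose instead that $q_2(x_n)/q(x_n)\to\infty$ along some sequence, which forces $x_n\to\infty$. Take $N_n=\lceil(q(x_n)q_2(x_n))^{-1/2}\rceil$. Then $N_nq(x_n)\to0$ and $v\to\infty$. By Eq. (11), $\langle k\rangle\to\infty$ in probability along $N_n$. We have proved the following.

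**Theorem 2.** *For any strength distribution, the following are equivalent:*

1. *$\mathbb E\langle k\rangle$ is bounded in $N$;*
2. *the sequence $\langle k\rangle$ is tight;*
3. *$\sup_x q_2(x)/q(x)<\infty$.*

### 3.3 The fastest sustainable growth

To see how large $q_2/q$ can be, we pass to logarithmic variables:

$$h(x)=-\ln q(e^x),\qquad \Delta(x)=\max_{0\le y\le x}\big[h(x)-h(y)-h(x-y)\big]\ge0. \tag{12}$$

The function $h$ vanishes for $x\le0$, is nondecreasing and 1-Lipschitz, and tends to infinity. Put

$$\tau_*=\liminf_{x\to\infty}\frac{h(x)}x\in[0,1].$$

For a power law with $0<\tau<1$, we have $\tau_*=\tau$ and $\Delta$ is bounded.

Applying $\mathbb P(s\ge x)\le q(x)$ at the smallest solution of $q(x)=t$ gives

$$\mathbb P(q(s)\le t)\le t,\qquad0<t<1. \tag{13}$$

For $x\ge0$, the definition of $\Delta$ implies

$$q(e^x/s)\le e^{\Delta(x)}\min\big(1,\,q(e^x)/q(s)\big).$$

This also holds for $s>e^x$, where the minimum equals one. By Eq. (13), the mean of the minimum is at most $q(e^x)(1+h(x))$.

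In the other direction, $\min(1,ab)\ge\min(1,a)\min(1,b)$ gives $q_2(e^x)\ge q(e^y)q(e^{x-y})$ for every $y$. Hence

$$e^{\Delta(x)}\le\frac{q_2(e^x)}{q(e^x)}\le(1+h(x))\,e^{\Delta(x)}. \tag{14}$$

The factor $1+h$ accounts for the logarithm in Eq. (2). Any faster growth must come from $\Delta$, and we now show that $\Delta$ cannot be large at every scale.

**Splitting the logarithmic scale.** Let $x_0>0$. Suppose that $G$ is positive and nondecreasing on $[x_0,\infty)$, and that $\Delta(x)\ge G(x)$ for all $x>x_0$.

Take a segment of length $x>x_0$ and cut it at a point attaining the maximum in Eq. (12). Repeat this for every piece longer than $x_0$. Since $h$ is nonnegative and 1-Lipschitz, both parts of a piece of length $z$ have length at least $\Delta(z)\ge G(x_0)$. The procedure therefore stops.

Adding the identities from all cuts gives $h(x)\ge\sum_zG(z)$, where $z$ runs over the lengths of the pieces that were cut.

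For $u\ge x_0$, let $n(u)$ count the cut pieces longer than $u$. Making only those cuts divides the segment into $n(u)+1$ parts, each of length at most $u$. Thus $n(u)\ge(x/u-1)_+$. With $u_j=2^jx_0$, $G_j=G(u_j)$ and $G_{-1}=0$, it follows that

$$h(x)\ge\sum_{j\ge0}(G_j-G_{j-1})\Big(\frac{x}{u_j}-1\Big)_+.$$

Divide by $x$ and let $x\to\infty$. Monotone convergence gives

$$\tau_*\ge\sum_{j\ge0}\frac{G_j-G_{j-1}}{u_j}=\frac12\sum_{j\ge0}\frac{G_j}{u_j}.$$

Finally, $\int_{u_j}^{u_{j+1}}G(u)u^{-2}du\le G_{j+1}/u_{j+1}$. We conclude that

$$\Delta\ge G\ \text{ on }(x_0,\infty)\quad\Longrightarrow\quad\int_{x_0}^\infty\frac{G(u)}{u^2}\,du\le2\tau_*. \tag{15}$$

An integral of this form governs the nearly subadditive sequences of de Bruijn and Erdős [14], where its sharpness was proved by Füredi and Ruzsa [15]. Their hypothesis is an upper bound for every cut, while ours is a gain for some cut. Equation (15) also complements the lower limits for convolution tails of Foss and Korshunov [16]. Applied to $\ln s$, those give a finite bound only when the critical moment of $s$ is finite, which fails for a pure power law.

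**The upper bound.** Let $\kappa_N$ be nondecreasing, with $\kappa_N\ge(\ln N)^3$ for large $N$. Put $g(t)=\ln\kappa_{\lceil e^t\rceil}$. Then $g$ is nondecreasing and $g(t)\ge3\ln t$ for large $t$. Also, $\int^\infty g(t)t^{-2}dt$ converges exactly when the series

$$\sum_N\frac{\ln\kappa_N}{N\ln^2N} \tag{16}$$

does.

Assume that some distribution satisfies $\mathbb E\langle k\rangle\ge c\kappa_N$ for all large $N$, with $c>0$. For large $x$, put $t=h(x)$ and $N=2+\lceil4te^t\rceil$. Equation (10) at the point $e^x$, together with Eq. (14), gives

$$ce^{g(t)}\le\mathbb E\langle k\rangle\le(N-1)e^{-t}(1+t)e^{\Delta(x)}+Ne^{1-2t}\le6t^2e^{\Delta(x)}.$$

Since $2\ln t\le\frac23g(t)$ and $g\to\infty$, we obtain $\Delta(x)\ge g(h(x))/4$ for all large $x$.

Now apply Eq. (15) with $G(x)=g(h(x))/4$. It shows that $\tau_*>0$ and that $\int^\infty g(h(u))u^{-2}du<\infty$. As $h(u)\ge\tau_*u/2$ for large $u$, the series (16) converges.

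**Attaining the bound.** Conversely, suppose that the series converges, and fix $0<\tau<1$. For large $y$, define

$$\phi(y)=y\int_y^\infty\frac{2g(2u)}{u^2}\,du.$$

This function is locally absolutely continuous. Since $g$ is nondecreasing, its derivative lies between $0$ and $\int_y^\infty2g(2u)u^{-2}du$, which tends to zero. We can therefore choose a strength distribution with

$$\mathbb P(s>x)=x^{-\tau}e^{\phi(\ln x)}\quad\text{for all large integers }x. \tag{17}$$

This tail is regularly varying with index $-\tau$. Karamata's theorem [17] gives

$$q(x)=\frac1x\int_0^x\mathbb P(s>u)\,du\sim\frac{\mathbb P(s>x)}{1-\tau}, \tag{18}$$

so $h(y)=\tau y-\phi(y)+O(1)$. Cutting in the middle, we find

$$\Delta(y)\ge2\phi(y/2)-\phi(y)-O(1)=y\int_{y/2}^y\frac{2g(2u)}{u^2}\,du-O(1)\ge2g(y)-O(1).$$

For each large $N$, choose $y$ with $q(e^y)=1/(N\ln N)$. Then $y\ge h(y)\ge\ln N$, so $g(y)\ge\ln\kappa_N$. By Eq. (14), for some constant $c>0$,

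$$v=(N-1)q_2(e^y)\ge\frac{c\,\kappa_N^2}{\ln N}\ge c\,\kappa_N\ln^2N.$$

Equation (11) now shows that $\langle k\rangle>v/8$ with probability tending to one. We have proved the following.

**Theorem 3.** *Let $\kappa_N$ be nondecreasing, with $\kappa_N\ge(\ln N)^3$ for large $N$.*

*(a) If the series (16) diverges, then every strength distribution satisfies*

$$\liminf_{N\to\infty}\frac{\mathbb E\langle k\rangle}{\kappa_N}=0.$$

*(b) If it converges, then for every $0<\tau<1$ there is a strength distribution, with regularly varying tail of index $-\tau$, for which $\langle k\rangle/\kappa_N\to\infty$ in probability.*

For $\kappa_N=N^{1/(\ln\ln N)^a}$ with $a>0$, the series converges exactly when $a>1$. This gives the threshold stated in the Introduction.

### 3.4 The degree exponent

Theorem 3 limits the mean degree, but it does not by itself exclude $\gamma<2$ below a slowly growing cutoff. To exclude this, fix $0<p<1$ and choose $\varepsilon>0$ with $(1+\varepsilon)p<1$.

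We claim that there is a constant $C_0\ge0$ such that, for arbitrarily large values of $x$,

$$h(x)-h(x-y)\le(1+\varepsilon)h(y)+C_0\qquad\text{for all }y\ge0. \tag{19}$$

For $y>x$ the inequality follows from monotonicity, so consider $y\le x$.

- If $\tau_*=0$, Eq. (15) with $G=1$ shows that $\Delta(x)<1$ for arbitrarily large $x$. This gives Eq. (19).
- If $\tau_*>0$, put $\rho=(1+\varepsilon/2)\tau_*$. The continuous function $h(x)-\rho x$ is unbounded below, so there are arbitrarily large $x$ at which it attains its minimum over $[0,x]$. These record points are a form of Pólya peaks [17]. At such a point, $h(x)-h(x-y)\le\rho y$. The definition of $\tau_*$ gives $\rho y\le(1+\varepsilon)h(y)+C_0$ for all $y\ge0$, and Eq. (19) follows.

Now fix $0<\delta<1$ and set $a=2+2\ln(2/\delta)$. For $x$ satisfying Eq. (19), take $N=1+\lceil a/q(e^x)\rceil$. Let $\mathcal G$ be the event that $s_1+\dots+s_{N-1}>e^x$.

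By Eq. (9), $\mathbb P(\mathcal G)\ge1-\delta/2$. On $\mathcal G$ we have $L-1>e^x$. Therefore

$$\mathbb E[k_i\mathbf 1_{\mathcal G}\mid s_i]\le(N-1)\,q(e^x/s_i)\le(a+1)e^{C_0}\,q(s_i)^{-1-\varepsilon}. \tag{20}$$

Since $1/q(s)$ is of order $s^\tau$ for a power law, Eq. (20) extends the first relation in Eq. (2), as an upper bound, to every distribution. Jensen's inequality and Eq. (13) give

$$\mathbb E[k_i^p\mathbf 1_{\mathcal G}]\le\frac{\big((a+1)e^{C_0}\big)^p}{1-(1+\varepsilon)p}.$$

The right side does not depend on $N$. Averaging over $i$ and applying Markov's inequality proves the following.

**Theorem 4.** *For every strength distribution and all $p,\delta\in(0,1)$, there is a constant $C$ such that, for infinitely many $N$, with probability at least $1-\delta$,*

$$\frac1N\sum_ik_i^p\le C,\qquad\text{and hence}\qquad P_c(k)\le Ck^{-p}\ \text{ for all }k\ge1.$$

Consequently, for any $\gamma<2$, $c>0$ and $k_N\to\infty$, the probability that $P_c(k_N)\ge ck_N^{1-\gamma}$ has lower limit zero. The moment bound cannot be extended to $p=1$, by Theorem 3(b).

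## 4. Examples

We test the general results on three families of distributions. The standard facts on regular variation used here are in [17].

**Power laws.** Suppose that $\mathbb P(s>x)\sim cx^{-\tau}$ with $0<\tau<1$. Then

$$\psi(\lambda)=\mathbb E(1-e^{-\lambda s})\sim c\,\Gamma(1-\tau)\lambda^\tau\qquad(\lambda\to0).$$

Define $a_N$ by $N\psi(1/a_N)=1$, so that $a_N$ is of order $N^{1/\tau}$. Fix the strength of vertex 1 in the range $1\ll s_1\ll a_N$, and put $T=s_2+\dots+s_N$. Taking Laplace transforms shows that $T/a_N$ converges in distribution to the stable variable $Z$ with $\mathbb Ee^{-\lambda Z}=e^{-\lambda^\tau}$.

For $u>0$, let

$$V_N(u)=s_1^{-\tau}\sum_{j\ge2}\big(1-e^{-us_1s_j/a_N}\big).$$

Its mean tends to $u^\tau$ and its variance is $O(s_1^{-\tau})$. Since $V_N$ is monotone, it converges to $u^\tau$ in probability, uniformly on compact sets. Equation (3) reads

$$\Phi_1=s_1^\tau V_N(u_N),\qquad u_N=-\frac{a_N}{s_1}\ln\Big(1-\frac{s_1}{L-1}\Big),$$

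and $u_N\to1/Z$ in distribution. Hence $\Phi_1/s_1^\tau\to Z^{-\tau}$ in distribution.

The means also converge. Indeed, $\Phi_1/s_1^\tau\le2\max(1,a_N/T)\,V_N(1)$, and $V_N(1)$ has bounded second moment. By Eq. (9),

$$\mathbb P(a_N/T\ge r)\le e^{1-c'r^\tau}\qquad(1\le r\le a_N)$$

for some $c'>0$, and this probability vanishes for $r>a_N$. Thus $a_N/T$ has bounded moments of every order, and Hölder's inequality gives uniform integrability.

Finally, $\mathbb EZ^{-\tau}=\Gamma(\tau)^{-1}\int_0^\infty\lambda^{\tau-1}e^{-\lambda^\tau}d\lambda=1/\Gamma(1+\tau)$. Theorem 1 therefore yields

$$\frac{k_1}{s_1^\tau}\xrightarrow{d}Z^{-\tau},\qquad \bar k(s_1)\sim\frac{s_1^\tau}{\Gamma(1+\tau)}\qquad(1\ll s_1\ll N^{1/\tau}). \tag{21}$$

This confirms the exponent in Eq. (2) and corrects its prefactor. At $\tau=1/2$, the prefactor is $2/\sqrt\pi$ rather than $2$.

If $N\to\infty$ is taken before $s_1\to\infty$, Eq. (21) is the classical law for the number of species in a Poisson–Dirichlet sample [18,19], applied to the description in [7]. Theorem 1 extends it to the whole scaling range.

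**Logarithmic corrections.** Suppose that $\mathbb P(s>x)\sim cx^{-\tau}(\ln x)^b$ with $0<\tau<1$. The mean strength is infinite for every $b$, while $\mathbb Es^\tau$ is finite exactly when $b<-1$.

If $b\ge-1$, Eq. (18) and Fatou's lemma give $\liminf q_2(x)/q(x)\ge\mathbb Es^\tau=\infty$.

If $b<-1$, we use $q(x/s)\le Cs^\tau q(x)$ for $s\le\sqrt x$. This gives

$$q_2(x)\le2\,\mathbb E\big[q(x/s);\,s\le\sqrt x\,\big]+\mathbb P(s>\sqrt x)^2=O(q(x)).$$

By Theorem 2, the network is sparse exactly when $b<-1$. Together with Theorem 3(b), this shows that the strength exponent does not determine the number of edges. At any fixed $\tau\in(0,1)$, the mean degree may be bounded or may exceed $N^{1/(\ln\ln N)^2}$.

**Widely separated strengths.** The bounds in Theorems 3(a) and 4 hold for infinitely many $N$, and they cannot be extended to all $N$.

Let $\epsilon_N\to0$ arbitrarily slowly. Start with $p_1=1/2$ and $N_0=2$. Given $p_n$, choose $N_n>N_{n-1}$ with $N_np_n^2\ge n$ and $\epsilon_{N_n}\le p_n^2/16$. Then set

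$$x_n=nN_n,\qquad p_{n+1}=\min(p_n/2,\,1/x_n).$$

Let $s=x_n$ with probability $p_n$, and put any remaining mass at $s=1$.

At $x=x_n^2$ we have $q(x)\le3/x_n$ and $q_2(x)\ge p_n^2$. Thus $N_nq(x)\le3/n$ and $v\ge N_np_n^2/2\ge n/2$. Equation (11) gives

$$\mathbb P\big(\langle k\rangle\ge\epsilon_NN\big)\to1\qquad\text{along }N=N_n.$$

A single distribution can therefore produce almost dense networks at some sizes. Theorem 3(a) forces it to produce networks with $N^{1+o(1)}$ edges at infinitely many others.

## 5. Conclusions

We have analyzed the weighted configuration model without assuming a power law. The strength–degree relation has an explicit form that is accurate to one unit for every strength sequence, and sparsity is decided by the ratio $q_2/q$.

The value $\gamma=2$ found in [2] is a limit for the whole model, since no fixed strength distribution sustains a smaller exponent. The growth $N\ln N$ of the number of edges can be exceeded, but only as far as the convergence of the series (16) allows. To obtain polynomially dense networks at all sizes from this model, one must use strengths that are dependent or whose distribution changes with $N$.
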